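\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\fii{\varphi}
\newcommand\dia{\Diamond}
\newcommand\lgc[1]{\mathbf{#1}}
\newcommand\IPC{\lgc{IPC}}
\newcommand\KG{\lgc{K.2}}
\newcommand\EF{\mathrm{EF}}
\newcommand\SF{\mathrm{SF}}
\newcommand\QG{\mathrm{G}}
\newcommand\np{\mathrm{NP}}
\newcommand\conp{\mathrm{coNP}}
\newcommand\T{\mathsf T}
\newcommand\cK{\mathcal K}
\newcommand\sset{\subseteq}
\newcommand\rn[1]{{\sim_{#1}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Unconditional lower bounds on substitution Frege proofs\\in nonclassical logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove unconditional lower bounds on the number of lines in substitution Frege ($\SF$) proofs for modal and
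superintuitionistic logics whose computational complexity cannot account for them. This answers a question of
Je\v r\'abek. The modal logic of confluence $\KG=\lgc K\oplus(\dia\Box p\to\Box\dia p)$ is decidable in elementary time,
but its tautologies require $\SF$ proofs of nonelementary length. For every~$k$, we construct a finitely axiomatizable
superintuitionistic logic of finite depth that is in $\conp$ and requires $\SF$ proofs of $k$-fold exponential length,
as well as extensions of $\lgc{S4Grz}$ and $\lgc{GL}$ with the same properties. An exponential bound holds already for
a logic of depth three. For this logic we also show that propositional quantifiers give an exponential speed-up
over~$\SF$.
\end{abstract}

\section{Introduction}

Frege, extended Frege ($\EF$), and substitution Frege ($\SF$) systems are the standard strong calculi of propositional
proof complexity. In classical logic, $\EF$ and $\SF$ are p-equivalent, and no superpolynomial lower bound is known for
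any of the three~\cite{kra}. More can be done in nonclassical logics. Hrube\v s~\cite{hru-mod,hru-int} proved
exponential lower bounds on $\EF$ for several modal logics and for intuitionistic logic. Je\v r\'abek extended them to
all transitive modal and superintuitionistic logics of unbounded branching~\cite{sfef}, and obtained conditional results
for bounded branching~\cite{bb}. The method has since been carried over to substructural and linear logics
\cite{jal,tab-jal,tab}.

These lower bounds stop short of~$\SF$. They rest on feasible disjunction properties and monotone circuit complexity,
and the substitution rule defeats the argument: hard tautologies of this kind have polynomial-size $\SF$
proofs~\cite{sfef}. The known superpolynomial lower bounds on $\SF$ are all inherited from elsewhere. A lower bound for
classical $\EF$ would transfer to other logics. Also, a logic outside $\np$ has no polynomially bounded proof system at
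all. This applies to $\mathrm{PSPACE}$-hard logics if $\mathrm{PSPACE}\ne\np$, and unconditionally to, say, undecidable
logics~\cite{she}, but it tells us nothing specific about~$\SF$. Je\v r\'abek \cite[Question~9.3]{bb} asked for a
superpolynomial lower bound on $\SF$ in some modal or superintuitionistic logic that is unconditional, or at least less
trivial than this. He put it forward as one of two leading problems of the area.

We give an affirmative answer. Our first example is a textbook logic: the extension $\KG$ of $\lgc K$ by the
Church--Rosser (or Geach) axiom $\dia\Box p\to\Box\dia p$. Although $\KG$ is decidable in elementary time, no fixed
tower of exponentials bounds the length of its $\SF$ proofs. The bound is exponential already for formulas of modal
depth~$5$, a fragment that is in~$\conp$.

We then turn to superintuitionistic and transitive modal logics, the setting of~\cite{bb}. We construct finitely
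axiomatizable logics of finite depth with the polynomial model property whose $\SF$ proofs have $k$-fold exponential
length, for any given~$k$. These logics are $\conp$-complete, so a superpolynomial lower bound on \emph{all} their proof
systems would imply $\np\ne\conp$. The hardness we find is really a weakness of $\SF$: in our simplest example, which has
depth three, the hard tautologies get polynomial-size proofs once propositional quantifiers are allowed. The
corresponding separation for classical logic is open.

The proofs use no circuit complexity. An $\SF$ proof with $m$ lines implicitly invokes $O(2^m)$ instances of the axioms.
We exhibit a doubly exponential (or larger) family of Kripke models, each of which refutes the tautology because it has
a single defect. An instance of an axiom can detect the defect only if it defines exactly a certain set of points, and
this set varies with the model. Thus each instance eliminates only a constant number of the models.

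Several ingredients have precedents. The exponential unfolding of $\SF$ proofs into Frege proofs is in~\cite{sfef}. The
number of substitution instances of axioms needed in a derivation was studied for polynomial and matrix identities by
Hrube\v s~\cite{hru-comm} and by Li and Tzameret~\cite{li-tza}. Kracht's reduction functions~\cite{kracht} bound it from
above for various modal logics. Our counting is a fooling set argument, as in communication complexity. Iterated power
sets are a familiar source of nonelementary bounds on the size of modal formulas (see, e.g., \cite{hel-vil}). The results
themselves resemble the existence of groups with an easy word problem and a huge Dehn function~\cite{kms}.

Our method concerns axioms added to a base logic. It does not yield lower bounds on $\SF$ for $\IPC$, $\lgc K$,
$\lgc{K4}$, $\lgc{S4}$, or $\lgc{GL}$ themselves.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:summary} states the results, and Section~\ref{sec:count} gives
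the general counting lemma. We treat $\KG$ in Section~\ref{sec:k2} and transfer the construction to superintuitionistic
logics in Section~\ref{sec:si}. The logic of depth three is the subject of Sections \ref{sec:three}
and~\ref{sec:quant}. Section~\ref{sec:modal} covers transitive modal logics, and Section~\ref{sec:concl} lists open
problems.

\section{Preliminaries}\label{sec:prelim}

We write $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The size $|\fii|$ of a formula is its number of symbols, where
a variable counts as one symbol.

\subsection{Logics and frames}

Our reference for this subsection is~\cite{cz}. A \emph{logic} is a finitely axiomatizable normal modal logic (not
necessarily transitive) or superintuitionistic logic. Its members are called \emph{tautologies}. A formula \emph{fails}
in a Kripke model if it is false at some point. A logic has the \emph{polynomial model property} if each nontautology
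$\fii$ fails in a model on a frame for the logic with $|\fii|^{O(1)}$ points. Finite frames for the logics below are
recognizable in polynomial time, so this property puts them in $\conp$. All consistent logics are $\conp$-hard.

A modal frame is \emph{confluent} if any two (possibly equal) points with a common predecessor have a common successor.
The logic $\KG$ is sound and complete for confluent frames.

Intuitionistic frames are finite rooted posets, and $\neg\fii$ abbreviates $\fii\to\bot$. Maximal points are called
\emph{final}, and $V(x)$ is the set of final points $y\ge x$. The standard axiom $\mathrm{bd}_d$ is valid in a frame iff
the frame has depth at most~$d$, i.e., no chain of $d+1$ points. We use \emph{Segerberg's theorem}: a
superintuitionistic logic containing $\mathrm{bd}_d$ is complete for its finite rooted frames. The same holds for
extensions of $\lgc{K4}$ by the corresponding modal axiom $\lgc{BD}_d$.

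A \emph{witness} for $\psi\to\chi$ at $x$ is a point $y\ge x$ that forces $\psi$ and not~$\chi$. In a modal model, a
witness for $\Box\psi$ at $x$ is a successor of $x$ where $\psi$ is false. The usual selective filtration lemma follows
by induction on subformulas.

\begin{Lem}\label{lem:select}
Let $X$ be a set of points of a model. Assume that for each $x\in X$ and each implication (in the modal case, each boxed
formula) that is a subformula of $\fii$ and is false at~$x$, $X$ contains a witness. Then restricting the model to $X$
preserves the truth values of subformulas of~$\fii$.\qed
\end{Lem}

Given $e$ variables, we call the $2^e$ conjunctions of literals in them \emph{colours}, and denote them
$\kappa_0,\kappa_1,\dots$. In an intuitionistic model, each final point forces exactly one colour. A point $x$
\emph{meets} a formula $\chi$ if some element of $V(x)$ forces~$\chi$, that is, if $x\nVdash\neg\chi$. For a set $I$ of
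indices, put
\[\langle I\rangle=\neg\neg\bigvee_{i\in I}\kappa_i.\]
Then $x\Vdash\langle I\rangle$ iff $x$ meets only colours $\kappa_i$ with $i\in I$.

\subsection{Proof complexity}

We follow \cite{sfef,bb}. We write $\Gamma\vdash_L\fii$ if $\fii$ can be obtained from $L\cup\Gamma$ by modus ponens and,
in the modal case, necessitation. A \emph{Frege system} for $L$ is a finite set of schematic rules whose consequence
relation is~$\vdash_L$. The system $L$-$\EF$ also allows extension axioms $q\leftrightarrow\psi$, where the variable $q$
does not occur in $\psi$, in earlier lines, or in the conclusion. The system $L$-$\SF$ instead allows us to infer
$\sigma(\fii)$ from $\fii$ for any substitution~$\sigma$.

Our results hold for every choice of the Frege rules, which only affects implied constants. The lower bounds count
lines, so they also apply to size. Those for $\EF$ apply in particular to Frege proofs.

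\section{Summary of main results}\label{sec:summary}

The first statement combines Lemma~\ref{lem:k2-small} and Theorem~\ref{thm:k2}.

\begin{Thm}
For all $k\ge2$ and $n\ge3$, there is a $\KG$-tautology of size $O(k^2+n)$ and modal depth $3k-1$ that requires
$\Omega(\exp_k(n))$ lines in $\KG$-$\EF$ and $\exp_{k-1}(n)-O(1)$ lines in $\KG$-$\SF$. The implied constants do not
depend on $k$ or~$n$. On the other hand, $\KG\in\mathrm{co2NEXP}$, and each fragment of $\KG$ of bounded modal depth is
in~$\conp$.
\end{Thm}

Taking $n=3$ gives the nonelementary lower bound. The next statement collects Theorems \ref{thm:si}, \ref{thm:three},
and~\ref{thm:modal}.

\begin{Thm}
For each $k\ge2$, there is a finitely axiomatizable superintuitionistic logic $L$ of finite depth such that:
\begin{enumerate}
\item $L$ has the polynomial model property and is $\conp$-complete.
\item There are explicit $L$-tautologies of size $O(n)$ that require $\Omega(\exp_k(n))$ lines in $L$-$\EF$ and
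$\exp_{k-1}(n)-O(1)$ lines in $L$-$\SF$.
\end{enumerate}
For $k=2$, we can take $L$ of depth three. The same holds for extensions of\/ $\lgc{S4Grz}$ and for extensions
of\/~$\lgc{GL}$.
\end{Thm}

Finally, Theorem~\ref{thm:quant} gives the following.

\begin{Thm}
For the superintuitionistic logic $L$ of depth three, the quantified propositional calculus $L$-$\QG$ is conservative
over~$L$, and has exponential speed-up over $L$-$\SF$ on quantifier-free tautologies.
\end{Thm}

\section{Counting instances of axioms}\label{sec:count}

All our lower bounds come from one lemma. The models in it are arbitrary Kripke models, and need not be based on frames
for~$L$.

\begin{Lem}\label{lem:count}
Let $L$ be axiomatized by a formula $\alpha$ over $L_0\in\{\lgc K,\IPC\}$. There is a constant~$C$, depending only on
$\alpha$ and the Frege rules, with the following property. Assume that $\fii$ fails in each of the models
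$M_i$, $i\in I$, while each substitution instance of $\alpha$ fails in $M_i$ for at most $t$ indices~$i$. Then every
$L$-$\EF$ proof of $\fii$ has at least $|I|/(Ct)$ lines, and every $L$-$\SF$ proof of $\fii$ has at least
$\log_2(|I|/(Ct))$ lines.
\end{Lem}
\begin{proof}
Say that a set $\Gamma$ of instances of $\alpha$ \emph{suffices} for $\psi$ if $\Gamma\vdash_{L_0}\psi$. If $\Gamma$
suffices for~$\fii$, then some member of $\Gamma$ fails in each~$M_i$. Hence $|\Gamma|\ge|I|/t$.

There are finitely many Frege rules, each derivable in~$L$. Thus there is a $C$ such that the conclusion of each rule
follows in $L_0$ from its premises and at most $C$ instances of~$\alpha$. The same then holds for all substitution
instances of the rules.

Given an $\EF$ proof of $\fii$ with $m$ lines, replace the extension variables successively by their definitions. The
extension axioms become $L_0$-tautologies, so a set of at most $Cm$ instances suffices for~$\fii$.

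Given an $\SF$ proof $\fii_0,\dots,\fii_{m-1}$, we define sets $\Gamma_j$ that suffice for~$\fii_j$. If
$\fii_j=\sigma(\fii_i)$, put $\Gamma_j=\sigma(\Gamma_i)$. If $\fii_j$ is derived by a Frege rule, take the union of the
sets for the premises and add at most $C$ instances. Then $|\Gamma_j|\le C+\sum_{i<j}|\Gamma_i|$, whence
$|\Gamma_j|\le C2^j$.
\end{proof}

\section{The logic of confluence}\label{sec:k2}

A \emph{layered frame of height $D$} consists of disjoint layers $W_0,\dots,W_D$, where $W_D$ contains only the root and
all edges go from some $W_\ell$ to $W_{\ell-1}$. We call it \emph{layer-confluent} if any two points of a layer $W_\ell$,
$\ell\ge1$, that have a common predecessor also have a common successor. Equivalently, $\dia\Box p\to\Box\dia p$ is valid
at all points in layers $\ell\ge2$.

To \emph{cap} a layered frame is to add a reflexive point $\infty$ as a successor of all points of~$W_0$. This makes a
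layer-confluent frame confluent, and it does not change the values at the root of formulas of modal depth at most~$D$.

We begin with the upper bound on the complexity of~$\KG$, which is a routine selection argument.

\begin{Lem}\label{lem:k2-small}
If $\fii\notin\KG$ has modal depth at most~$D$, then it fails in a confluent model with at most
$(D+1)(|\fii|+1)^{2^D}+1$ points. Hence $\KG\in\mathrm{co2NEXP}$, and its fragments of bounded modal depth are
in~$\conp$.
\end{Lem}
\begin{proof}
Let $\fii$ be false at a point $w$ of a confluent model, and put $W_D=\{w\}$. Given $W_\ell$, let $W_{\ell-1}$ contain a
witness for each false boxed subformula of $\fii$ at each point of~$W_\ell$. Let it also contain a common successor of
each pair of points of $W_\ell$ that has one. Take disjoint copies of these sets, with the original valuation and the
original edges between consecutive layers.

The result is layer-confluent. By induction on~$\ell$, subformulas of modal depth at most $\ell$ keep their values
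in~$W_\ell$. We have $|W_{\ell-1}|+|\fii|\le(|W_\ell|+|\fii|)^2$, so $|W_\ell|\le(|\fii|+1)^{2^D}$. Now cap the frame.
\end{proof}

Fix $k\ge2$ and $n\ge3$, and put $D=3k-1$. Our tautologies say that three points that are pairwise siblings give rise to
three such points one step further, and so on.

\begin{Def}
In variables $q_0,q_1,q_2$ and $p_a$ ($a<2n$), put
\begin{gather*}
t_0=q_0\land q_2,\qquad t_1=q_1\land q_2,\qquad t_2=q_0\land q_1,\\
\gamma=\bigwedge_{i<3}(t_i\to\Box q_i),\qquad
\beta=\bigwedge_{a<2n}\bigvee_{i<2}\Box\bigl(t_i\to\Box(t_i\to\Box\neg p_a)\bigr),\\
\fii_{k,n}=\neg\Bigl(\bigwedge_{i<3}\dia t_i\land\bigwedge_{0<d<D}\Box^d\gamma\land\Box^{D-3}(t_2\to\beta)
\land\Box^D\bigl(t_2\to\bigvee_{a<2n}p_a\bigr)\Bigr).
\end{gather*}
The formula $\fii_{k,n}$ has size $O(k^2+n)$ and modal depth~$D$.
\end{Def}

\begin{Lem}\label{lem:k2-taut}
$\fii_{k,n}$ is a $\KG$-tautology.
\end{Lem}
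\begin{proof}
Assume it is false at a point $w$ of a confluent model. For $1\le d\le D$, we find points $u^d_0,u^d_1,u^d_2$ reachable
from $w$ in $d$ steps such that $u^d_i\vDash t_i$, and any two of the three have a common predecessor. For $d=1$, use the
conjuncts $\dia t_i$.

Given the points for $d<D$, let $u^{d+1}_i$ be a common successor of $u^d_i$ and $u^d_2$ for $i<2$. Let $u^{d+1}_2$ be a
common successor of $u^d_0$ and~$u^d_1$. By $\gamma$, we have $u^{d+1}_i\vDash t_i$ for all $i<3$. The points
$u^{d+1}_0,u^{d+1}_1$ have the common predecessor~$u^d_2$, and for $i<2$, the points $u^{d+1}_i,u^{d+1}_2$ have the common
predecessor~$u^d_i$.

Now $u^D_2\vDash p_a$ for some~$a$. For both $i<2$, there is a path $u^{D-3}_2,u^{D-2}_i,u^{D-1}_i,u^D_2$. This
contradicts $u^{D-3}_2\vDash\beta$.
\end{proof}

We now construct the models. Let $\Omega_0=\{0,\dots,2n-1\}$, and let $\Omega_{j+1}$ be the set of subsets of $\Omega_j$
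of size $\lfloor|\Omega_j|/2\rfloor$. We regard the $\Omega_j$ as disjoint. Since $\binom{2m}m\ge2^{m+1}$ for $m\ge3$,
induction gives
\begin{equation}\label{eq:omega}
|\Omega_j|\ge2\exp_j(n).
\end{equation}
For $A\in\Omega_{j+1}$, put $A^0=A$ and $A^1=\Omega_j\smallsetminus A$. Distinct sets of equal size are incomparable, so
\begin{equation}\label{eq:anti}
A^0\cap B^1\ne\varnothing\qquad\text{for distinct }A,B\in\Omega_{j+1}.
\end{equation}

Consider the following points, for $j\le k$, $A\in\Omega_j$, and $i<2$. We keep only those in layers $0,\dots,D-1$, and
the edges between them. In particular, for $j=0$ only the points $z(a)$, $a\in\Omega_0$, remain.
\[\begin{array}{llll}
\text{point}&\text{layer}&\text{type}&\text{successors}\\\hline
z(A)&3j&2&y_0(A),\ y_1(A)\\
y_i(A)&3j-1&i&s_i(A),\ m(A)\\
m(A)&3j-2&2&w_0(A),\ w_1(A)\\
s_i(A)&3j-2&i&w_i(A),\text{ and }z(a)\text{ for }a\in A^i\\
w_i(A)&3j-3&i&c(A),\text{ and }y_i(a)\text{ for }a\in A^i\\
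c(A)&3j-4&2&s_0(a)\text{ for }a\in A^0,\text{ and }s_1(a)\text{ for }a\in A^1
\end{array}\]
Each of these layers also gets three \emph{spare} points $o_0,o_1,o_2$. In a layer $\ell\ge1$, every point of type $i$
has the $o_i$ of layer $\ell-1$ as an additional successor. The successors of a spare point are the three spare points
of layer $\ell-1$.

At a point of type $i$, the two variables of $t_i$ are true. At $o_i$, the variable $q_i$ is true. For $a\in\Omega_0$,
the variable $p_a$ is true at~$z(a)$. All other values are false. Thus $t_i$ holds exactly at the points of type~$i$.

For $A\in\Omega_k$, let $M_A$ be obtained by adding a root $r_A$ in layer~$D$, with successors $s_0(A)$, $s_1(A)$, and
$m(A)$. Apart from the root, $M_A$ does not depend on~$A$.

\begin{Lem}\label{lem:k2-models}
Let $A\in\Omega_k$.
\begin{enumerate}
\item $\fii_{k,n}$ is false at $r_A$ in~$M_A$.
\item The only violation of layer-confluence in $M_A$ is the pair of successors $s_0(A),s_1(A)$ of~$r_A$.
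\item If $\dia\Box p\to\Box\dia p$ is false at $r_A$ under some valuation in the frame of~$M_A$, then
$\{a\in\Omega_{k-1}:z(a)\vDash p\}$ is $A^0$ or~$A^1$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The root has successors of all three types. A point of type $i<2$ has only successors of types $i$ and $2$,
and~$o_i$. A point of type $2$ has only successors of types $0$ and~$1$, and~$o_2$. Hence $\gamma$ holds in layers
$1,\dots,D-1$. The points of type~$2$ in layer~$0$ are the $z(a)$, $a\in\Omega_0$, and these satisfy $p_a$.

The points of type~$2$ in layer~$3$ are the $z(B)$, $B\in\Omega_1$. Given $a\in\Omega_0$, choose $i<2$ with $a\notin B^i$.
The only path of length two from $z(B)$ through points of type $i$ ends in $s_i(B)$, and $z(a)$ is not a successor of
$s_i(B)$. Thus $z(B)\vDash\beta$.

(2) Consider two points in a layer $\ell\ge1$ with a common predecessor. If they have the same type, or one of them is
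spare, they share a spare successor. The pairs of distinct types with a common predecessor other than the root are as
follows.
\[\begin{array}{lll}
\text{predecessor}&\text{pair}&\text{common successor}\\\hline
z(B)&y_0(B),\ y_1(B)&m(B)\\
y_i(B)&s_i(B),\ m(B)&w_i(B)\\
m(B)&w_0(B),\ w_1(B)&c(B)\\
s_i(B)&w_i(B),\ z(a)\quad(a\in B^i)&y_i(a)\\
w_i(B)&c(B),\ y_i(a)\quad(a\in B^i)&s_i(a)\\
c(B)&s_0(a),\ s_1(b)\quad(a\in B^0,\ b\in B^1)&z(e)\text{ for }e\in a^0\cap b^1
\end{array}\]
In the last row we have $a\ne b$, so $e$ exists by~\eqref{eq:anti}. Among the successors of the root, $s_i(A)$ and $m(A)$
share~$w_i(A)$.

(3) The root has a successor satisfying $\Box p$ and a successor satisfying $\Box\neg p$. These have no common successor,
so by~(2) they are $s_i(A)$ and $s_{1-i}(A)$ for some~$i$. Then $p$ is true at $z(a)$ for $a\in A^i$, and false at $z(a)$
for $a\in A^{1-i}$.
\end{proof}

\begin{Thm}\label{thm:k2}
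Every $\KG$-$\EF$ proof of $\fii_{k,n}$ has $\Omega(\exp_k(n))$ lines, and every $\KG$-$\SF$ proof of $\fii_{k,n}$ has at
least $\exp_{k-1}(n)-O(1)$ lines.
\end{Thm}
\begin{proof}
Cap the models $M_A$, making all variables false at~$\infty$. They still refute $\fii_{k,n}$. By
Lemma~\ref{lem:k2-models}(2), an instance $\dia\Box\psi\to\Box\dia\psi$ can fail only at~$r_A$. If it does, then by~(3),
\[\{a\in\Omega_{k-1}:z(a)\vDash\psi\}\in\{A^0,A^1\}.\]
The set on the left does not depend on~$A$, because the root is not reachable from~$z(a)$. Thus the instance fails for at
most two~$A$. Apply Lemma~\ref{lem:count} and~\eqref{eq:omega}.
\end{proof}

\section{Superintuitionistic logics of bounded depth}\label{sec:si}

We next simulate layered frames in intuitionistic frames. The layer of a point will be recorded by the number of final
points above it. Fix $k\ge2$, and put $D=3k-1$ and $K=D+2$.

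The \emph{weight} of a point $x$ is $|V(x)|$. A frame $F$ is \emph{graded} if it has exactly $K$ final points, and $x<y$
implies $|V(x)|>|V(y)|$. In that case, let $W_\ell$ be the set of points of weight $\ell+2$, for $\ell\le D$. These sets,
with the order between consecutive layers, form a layered frame $F^\flat$ of height~$D$. Let $\cK_k$ be the class of
frames $F$ of depth at most $K$ such that
\begin{itemize}
\item $F$ has fewer than $K$ final points, or
\item $F$ is graded and $F^\flat$ is layer-confluent.
\end{itemize}

Fix a set of more than $K$ colours. For $j\le K$, the formula
\[\rho_j=\bigvee_{|I|=j}\langle I\rangle\]
is forced at $x$ iff $x$ meets at most $j$ colours. For $\ell\le D$, put
\[\rn\ell\chi=(\rho_{\ell+2}\land\chi\to\rho_{\ell+1}).\]
We write modal formulas using $\land$, $\neg$, and $\Box$. If $\psi$ has modal depth at most~$\ell$, we define an
intuitionistic formula $\psi^\ell$ as follows. For a variable~$p$, let $p^\ell$ be a new variable. Further, put
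\[(\psi\land\chi)^\ell=\psi^\ell\land\chi^\ell,\qquad(\neg\psi)^\ell=\rn\ell\psi^\ell,\qquad
(\Box\psi)^\ell=\rn{\ell-1}\rn{\ell-1}\psi^{\ell-1}.\]
Finally, put $\psi^{[\ell]}=\rho_{K-1}\lor\rn\ell\rn\ell\psi^\ell$.

\begin{Lem}\label{lem:transl}
If the root of a model meets fewer than $K$ colours, then it forces $\psi^{[\ell]}$. Otherwise, assume that the frame $F$
is graded, and make $p$ true at a point $x\in W_j$ of $F^\flat$ iff $x\Vdash p^j$. Then the root forces $\psi^{[\ell]}$
iff $\psi$ is true in $F^\flat$ at all points of~$W_\ell$. Every valuation in $F^\flat$ arises in this way.
\end{Lem}
\begin{proof}
The first claim holds because the root forces $\rho_{K-1}$. In the second case, the final points have distinct colours.
Hence $x\Vdash\rn\ell\chi$ iff no $y\ge x$ in $W_\ell$ forces~$\chi$. As $W_\ell$ is an antichain, $\rn\ell$ acts as
classical negation at its points. Therefore $x\Vdash\rn\ell\rn\ell\chi$ iff all $y\ge x$ in $W_\ell$ force~$\chi$. By
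induction on~$\psi$, a point of $W_\ell$ forces $\psi^\ell$ iff it satisfies $\psi$ in~$F^\flat$, and the second claim
follows.

To obtain a given valuation in $F^\flat$, give the final points distinct colours. Make $p^j$ true at the points of $W_j$
that satisfy~$p$, and at all points of smaller weight. This is an upper set.
\end{proof}

\begin{Def}
The logic $L_k$ is axiomatized over $\IPC$ by $\mathrm{bd}_K$, $\rho_K$, and
\begin{align}
\label{eq:graded}&\rho_{K-1}\lor\bigl(\rho_j\to r\lor(r\to\rho_{j-1})\bigr),&&1\le j\le K,\\
\label{eq:confl}&(\dia\Box p\to\Box\dia p)^{[\ell]},&&2\le\ell\le D.
\end{align}
\end{Def}

\begin{Lem}\label{lem:si-small}
The finite rooted frames for $L_k$ are exactly those in~$\cK_k$, and $L_k$ has the polynomial model property.
\end{Lem}
\begin{proof}
The axiom $\rho_K$ is valid iff there are at most $K$ final points. If there are fewer than~$K$, then \eqref{eq:graded}
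and~\eqref{eq:confl} are valid.

Assume there are exactly~$K$. A valuation refutes \eqref{eq:graded} iff the final points have distinct colours and there
are points $x<y$ of weight $j$ such that $x\nVdash r$ and $y\Vdash r$. Thus the axioms \eqref{eq:graded} are valid iff
the frame is graded. Given this, Lemma~\ref{lem:transl} shows that the axioms \eqref{eq:confl} are valid iff $F^\flat$ is
layer-confluent.

Let $\fii\notin L_k$. By Segerberg's theorem, $\fii$ is false at the root of a model on some $F\in\cK_k$. Select the root
and all final points.

If $F$ has fewer than $K$ final points, repeatedly add witnesses for the subformulas of $\fii$ at the selected points. A
witness at $x$ is $x$ itself or lies strictly above it, so $K$ rounds are enough.

If $F$ is graded, treat the layers $W_D,\dots,W_0$ in turn. Add witnesses for the selected points of~$W_\ell$. If
$\ell\ge1$, also add a common successor in $W_{\ell-1}$ of each selected pair in $W_\ell$ that has one. The new points
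have smaller weight, so no layer grows after it has been treated.

In both cases there are at most $K$ rounds, each turning $N$ points into at most $N+|\fii|N+N^2$. As $K$ is constant, we
select $|\fii|^{O(1)}$ points. The selected subframe has the same final points and weights as~$F$, and it belongs
to~$\cK_k$. It refutes $\fii$ by Lemma~\ref{lem:select}.
\end{proof}

\begin{Thm}\label{thm:si}
The logic $L_k$ is $\conp$-complete. The formulas $\fii_{k,n}^{[D]}$ are $L_k$-tautologies of size $O(n)$. They require
$\Omega(\exp_k(n))$ lines in $L_k$-$\EF$ and $\exp_{k-1}(n)-O(1)$ lines in $L_k$-$\SF$.
\end{Thm}
\begin{proof}
The first claim follows from Lemma~\ref{lem:si-small}. By Lemma~\ref{lem:k2-taut} and capping, $\fii_{k,n}$ is true at
the root of every layer-confluent model of height~$D$. Thus $\fii_{k,n}^{[D]}$ is valid in $\cK_k$ by
Lemma~\ref{lem:transl}, and it belongs to~$L_k$. The translation is linear for fixed~$k$.

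For $A\in\Omega_k$, take the part of $M_A$ reachable from~$r_A$. It contains $z(a)$ for all $a\in\Omega_{k-1}$. Add final
points $f_1,\dots,f_K$, put each point of layer $\ell$ below $f_1,\dots,f_{\ell+2}$, and take the reflexive transitive
closure. This gives a graded frame $F_A$, and $F_A^\flat$ is the reachable part of the frame of~$M_A$.

Let $N_A$ be the model on $F_A$ obtained from $M_A$ as in the proof of Lemma~\ref{lem:transl}. We use the same colouring
of $f_1,\dots,f_K$ for all~$A$, and make the colour variables false at nonfinal points. Then $N_A$ refutes
$\fii_{k,n}^{[D]}$, and for $a\in\Omega_{k-1}$, the submodel generated by $z(a)$ does not depend on~$A$.

By Lemma~\ref{lem:k2-models}(2), $F_A$ validates all axioms of $L_k$ except \eqref{eq:confl} for $\ell=D$. The points
$z(a)$, $a\in\Omega_{k-1}$, lie in layer $D-2$. So by Lemmas \ref{lem:transl} and~\ref{lem:k2-models}(3), any valuation
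in $F_A$ that refutes the remaining axiom satisfies
\begin{equation}\label{eq:detect}
\{a\in\Omega_{k-1}:z(a)\Vdash p^{D-2}\}\in\{A^0,A^1\}.
\end{equation}
Apply this to the valuation that assigns to each variable $q$ the truth set of $\sigma(q)$ in~$N_A$, for a given
substitution~$\sigma$. The left-hand side of \eqref{eq:detect} is then independent of~$A$. Hence each instance of the
conjunction of the axioms fails in at most two of the~$N_A$, and Lemma~\ref{lem:count} applies.
\end{proof}

\section{A logic of depth three}\label{sec:three}

The logic $L_2$ has depth seven. We now give a different construction that needs only depth three, and whose frames are
essentially hypergraphs.

In a frame of depth at most three, a point is \emph{middle} if it is neither final nor the root. A \emph{block} is a set
$V(x)$ with $x$ middle. A \emph{gap} is a two-element set of final points that is not a block. Let $\cK$ be the class of
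frames of depth at most three with these properties:
\begin{enumerate}
\item[(C1)] No block includes three gaps.
\item[(C2)] Any two distinct elements of a block $S$ lie in a block $S'\sset S$ with $|S'|\le4$.
\end{enumerate}
We use eight colours, and put $\theta_I=(\langle I\rangle\to\neg\kappa_0\lor\neg\kappa_1)$.

\begin{Def}
The logic $L$ is axiomatized over $\IPC$ by $\mathrm{bd}_3$ and
\begin{gather}
\label{eq:c1}\bigwedge_{I\in E}\Bigl(\langle I\rangle\to\bigvee_{i\in I}\neg\kappa_i\Bigr)
\to r\lor\Bigl(r\to\bigvee_{i\in\bigcup E}\neg\kappa_i\Bigr),\\
\label{eq:c2}\theta_{\{0,1,2,3\}}\land\theta_{\{0,1,2,4\}}\land\theta_{\{0,1,3,4\}}\to r\lor(r\to\theta_{\{0,1,2,3,4\}}).
\end{gather}
Here $E$ ranges over all sets consisting of three two-element subsets of $\{0,\dots,7\}$.
\end{Def}

We will repeatedly use the following observation. If $w\nVdash r$, and some $x\ge w$ forces $r$ and meets two colours,
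then $x$ is middle and $w$ is the root.

\begin{Lem}\label{lem:three-frames}
The finite rooted frames for $L$ are exactly those in~$\cK$.
\end{Lem}
\begin{proof}
Suppose a point forces the premise of \eqref{eq:c1} but not its conclusion. Then it is the root, and some block contains
all colours indexed by $\bigcup E$. Pick one element of each of these colours in the block. By the premise, the three
pairs corresponding to $E$ are gaps, so (C1) fails.

Similarly, suppose \eqref{eq:c2} is refuted. Then some block has only colours among $\kappa_0,\dots,\kappa_4$, and
contains points $u,v$ of colours $\kappa_0,\kappa_1$. A block $S'$ given by (C2) for $u,v$ would omit one of
$\kappa_2,\kappa_3,\kappa_4$, contradicting the premise. So (C2) fails.

For the converse, make $r$ true everywhere except at the root. Assume a block includes three gaps. Give their at most six
elements distinct colours, and all other final points a seventh colour. Let $E$ correspond to the gaps. A point $x$
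violating a premise of \eqref{eq:c1} would have $V(x)$ equal to one of the gaps. This is impossible for final and middle
points, and the root sees at least three final points. Hence \eqref{eq:c1} is refuted.

Assume (C2) fails for $u,v\in S$. Take a minimal block $S'\sset S$ containing $u$ and~$v$; then $|S'|\ge5$. Colour $u,v$
by $\kappa_0,\kappa_1$, the rest of $S'$ by $\kappa_2,\kappa_3,\kappa_4$ using all three, and the other final points
by~$\kappa_5$. A point $x$ violating a premise of \eqref{eq:c2} would satisfy $\{u,v\}\sset V(x)\subsetneq S'$. It would
then be middle, contradicting minimality. Hence \eqref{eq:c2} is refuted.
\end{proof}

\begin{Lem}\label{lem:three-small}
$L$ has the polynomial model property.
\end{Lem}
\begin{proof}
Let $\fii\notin L$. By Segerberg's theorem, $\fii$ is false at the root of a model on some $F\in\cK$. We select points in
three steps.
\begin{enumerate}
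\item Select the root, and witnesses for the subformulas of $\fii$ at the root.
\item For each middle point $x$ from step~1, select witnesses at $x$ and at least one element of~$V(x)$. For each of the
at most two gaps in $V(x)$, select a middle point $x'$ provided by (C2), together with all of~$V(x')$.
\item For each two-element block consisting of selected points, select a middle point that realizes it.
\end{enumerate}
The selected set $X$ has $O(|\fii|^4)$ points. Everything above a middle point added in step 2 or~3 is selected, so
Lemma~\ref{lem:select} applies.

The blocks of the subframe $X$ are the sets $V(x)\cap X$ for middle $x\in X$. By step~3, every gap of $X$ is a gap
of~$F$, which gives~(C1). Condition (C2) is trivial for blocks of size at most four, and for pairs that are blocks. The
remaining cases are gaps inside $V(x)$ for $x$ from step~1, and step~2 takes care of them.
\end{proof}

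Let $a,b,c,d,t_0,t_1$ now denote six distinct colours, and let $p_0,\dots,p_{n-1}$ be further variables, $n\ge1$. Put
\begin{gather*}
o=t_0\lor t_1,\qquad\delta=\neg t_0\lor\neg t_1,\qquad\varepsilon=\neg a\lor\neg b\lor\neg c\lor\neg d,\\
[\chi]=\neg(o\land\neg\chi),\qquad U=\bigwedge_{i<n}\bigl([p_i]\lor[\neg p_i]\bigr).
\end{gather*}
Thus $x\Vdash[\chi]$ iff all elements of $V(x)$ of colour $t_0$ or $t_1$ force~$\chi$. Also, $x\Vdash U$ iff these
elements agree on all~$p_i$.

\begin{Def}
Let $\chi_n$ be the formula $H\to r\lor(r\to\varepsilon)$, where $H=H_1\land H_2\land H_3(U)$ and
\begin{align*}
H_1&=\bigl(\neg\neg(a\lor b)\to\neg a\lor\neg b\bigr)\land\bigl(\neg\neg(c\lor d)\to\neg c\lor\neg d\bigr),\\
H_2&=(\neg\neg o\land U\to\delta),\\
H_3(u)&=\bigl((\neg c\lor\neg d\lor\neg o)\land(u\to\delta)\to\neg a\lor\neg b\bigr).
\end{align*}
It has size $O(n)$.
\end{Def}

\begin{Lem}
$\chi_n$ is an $L$-tautology.
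\end{Lem}
\begin{proof}
Otherwise there is a model on a frame from $\cK$ whose root forces~$H$, and a block $S$ containing points
$u_a,u_b,u_c,u_d$ of colours $a,b,c,d$. By $H_1$, the pairs $\{u_a,u_b\}$ and $\{u_c,u_d\}$ are gaps.

By (C2), there is a point $y$ with $\{u_a,u_b\}\sset V(y)\sset S$ and $|V(y)|\le4$. It cannot meet all of $c$, $d$,
and~$o$. Hence $y\nVdash U\to\delta$ by $H_3(U)$. So $S$ contains two points of colours $t_0,t_1$ that agree on all~$p_i$.
By $H_2$ they form a third gap in~$S$, contradicting~(C1).
\end{proof}

For each function $h\colon\{0,1\}^n\to\{0,1\}$, we define a model $M_h$ of depth three. Its final points are
$u_a,u_b,u_c,u_d$, of colours $a,b,c,d$, and $v_{\xi,j}$ for $\xi\in\{0,1\}^n$ and $j<2$. The point $v_{\xi,j}$ has
colour~$t_j$, and it forces $p_i$ iff $\xi_i=1$. There is one middle point for each of the following blocks:
\begin{itemize}
\item all two-element sets except $\{u_a,u_b\}$, $\{u_c,u_d\}$, and the sets $\{v_{\xi,0},v_{\xi,1}\}$;
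\item $\{u_a,u_c,u_d\}$;
\item $B_\xi=\{u_a,u_b,v_{\xi,0},v_{\xi,1}\}$, for each~$\xi$;
\item $S_h=\{u_a,u_b,u_c,u_d\}\cup\{v_{\xi,h(\xi)}:\xi\in\{0,1\}^n\}$.
\end{itemize}
The variable $r$ is true everywhere except at the root. All values not specified are false.

The formulas $H_1$ and $H_2$ hold because of the missing pairs. As for $H_3(U)$, the points that meet both $a$ and $b$ are
the root and the points realizing $S_h$ or some~$B_\xi$. The first two meet $c$, $d$, and~$o$, and the others refute
$U\to\delta$. Thus $H$ holds in~$M_h$, and the block $S_h$ shows that $\chi_n$ is false at the root.

The frame of $M_h$ satisfies (C1). It violates (C2) only for the pair $u_a,u_b$ in~$S_h$.

\begin{Lem}\label{lem:three-detect}
Assume that a valuation in the frame of $M_h$ refutes an $L$-tautology~$\alpha$. Call two final points equivalent if they
agree on the variables of~$\alpha$. Then $S_h$ is a union of equivalence classes.
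\end{Lem}
\begin{proof}
If not, some point $v_{\xi,1-h(\xi)}$ is equivalent to a point $v'\in S_h$. Add a new middle point $y'$ with
\[V(y')=\{u_a,u_b,v_{\xi,h(\xi)},v'\}\sset S_h.\]
Give it the same values of the variables of $\alpha$ as the point $y$ realizing~$B_\xi$. The valuation of these variables
remains persistent. By induction on formulas in these variables, $y'$ and $y$ force the same formulas, and nothing changes
at the old points. So $\alpha$ is still refuted. But the new block repairs the only violation of (C2), and it includes at
most two gaps, being a subset of~$S_h$. Hence the new frame is in~$\cK$, a contradiction.
\end{proof}

\begin{Thm}\label{thm:three}
The logic $L$ is $\conp$-complete. The tautologies $\chi_n$ require $\Omega(2^{2^n})$ lines in $L$-$\EF$ and $2^n-O(1)$
lines in $L$-$\SF$.
\end{Thm}
\begin{proof}
The first claim follows from Lemmas \ref{lem:three-frames} and~\ref{lem:three-small}. Let $\alpha$ be the conjunction of
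the axioms, and $e$ its number of variables. Given a substitution~$\sigma$, partition the final points according to the
truth values of $\sigma(q)$, where $q$ runs over the variables of~$\alpha$. This partition has at most $2^e$ classes, and
it is the same in all~$M_h$.

If $\sigma(\alpha)$ fails in $M_h$, then $S_h$ is a union of classes by Lemma~\ref{lem:three-detect}. Since $S_h$
determines~$h$, this happens for at most $2^{2^e}$ of the $2^{2^n}$ functions~$h$. Apply Lemma~\ref{lem:count}.
\end{proof}

\begin{Rem}
Lemma~\ref{lem:three-detect} applies to arbitrary $L$-tautologies. Hence the same count shows that $\chi_n$ requires
$2^{n-1}-O(1)$ lines in $\SF$ even if \emph{all} $L$-tautologies in at most $n-1$ variables are admitted as axioms.
\end{Rem}

\section{Propositional quantifiers}\label{sec:quant}

Let $L$ be the logic from Section~\ref{sec:three}. By analogy with the classical calculus $\QG$ of Kraj\'\i\v cek and
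Pudl\'ak~\cite{kra-pud}, let $L$-$\QG$ be the extension of $L$-$\SF$ to formulas with propositional quantifiers
$\forall p$. Substitutions act on free variables and avoid capture. We add the axioms $\forall p\,\fii\to\fii(p/\psi)$,
and the rule that infers $\fii\to\forall p\,\psi$ from $\fii\to\psi$ when $p$ is not free in~$\fii$.

If quantifiers range over all upper sets, then $L$-$\QG$ is sound for every frame in~$\cK$. So its quantifier-free
theorems are exactly the $L$-tautologies.

\begin{Thm}\label{thm:quant}
The formulas $\chi_n$ have $L$-$\QG$ proofs of polynomial size, in which each quantifier is applied to a quantifier-free
formula. Thus $L$-$\QG$ has exponential speed-up over $L$-$\SF$.
\end{Thm}
\begin{proof}
We use the familiar device of simulating an induction of length $2^n$ by $n$ doubling steps. Let $X,Y,Z$ be new
variables, and put
\[Q(X)=r\lor(r\land[X]\to\varepsilon),\qquad R(X)=([X]\land U\to\delta).\]
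Since $[X]$ is a negation, Glivenko's theorem allows us to replace the argument of $[\cdot]$, $Q$, or $R$ by a classically
equivalent formula. We do so only for fixed schemata.

First, we claim that two formulas independent of $n$ are $L$-tautologies:
\begin{gather}
\label{eq:s1}H_1\land\bigl(\neg\neg(o\land Y)\to\delta\bigr)\land\bigwedge_{j<2}Q\bigl(X\lor(Y\land\neg t_j)\bigr)
\to Q(X\lor Y),\\
\label{eq:s2}H_3(u)\land([Z]\land u\to\delta)\to Q(Z).
\end{gather}
Suppose \eqref{eq:s1} is refuted on a frame from~$\cK$. Then the root forces the premise but not~$r$, and some middle
point $x$ forces $r\land[X\lor Y]$ and meets $a,b,c,d$. By the premise, $x\nVdash[X\lor(Y\land\neg t_j)]$ for $j<2$. So
$V(x)$ contains a point $v_j$ that forces $Y\land t_j$. The pair $\{v_0,v_1\}$ is a gap by the second conjunct, and $H_1$
gives two more gaps in $V(x)$. This contradicts~(C1).

Suppose \eqref{eq:s2} is refuted. Then the root forces the premise, and some middle point $x$ forces $[Z]$ and meets
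$a,b,c,d$. By (C2), there is a point $y$ with $V(y)\sset V(x)$ that meets $a$ and~$b$, but not all of $c,d,o$. It
forces~$[Z]$, hence also $u\to\delta$. This contradicts~$H_3(u)$.

Consequently, all instances of \eqref{eq:s1} and~\eqref{eq:s2} have Frege proofs of linear size. Write $Z\sqsubseteq Y$
for $\neg(Z\land\neg Y)$, and for $i\le n$, put
\begin{align*}
E_i(Y)&=\bigwedge_{i\le j<n}\bigl((Y\sqsubseteq p_j)\lor(Y\sqsubseteq\neg p_j)\bigr),\\
P_i(X,Y)&=\Bigl(H\land E_i(Y)\land\forall Z\,\bigl((Z\sqsubseteq Y)\land R(Z)\to Q(X\lor Z)\bigr)\to Q(X\lor Y)\Bigr).
\end{align*}
We derive $P_0,\dots,P_n$ in turn, arguing under the premise of each.

For $P_0$, let $j<2$ and $Z=Y\land\neg t_j$. We have $Z\sqsubseteq Y$. We also have $R(Z)$, because $[Z]$ implies
$\neg t_j$. The quantified premise thus gives $Q(X\lor(Y\land\neg t_j))$. Next, $E_0(Y)$ and $\neg\neg(o\land Y)$ imply
$\neg\neg o\land U$, so $H_2$ yields $\neg\neg(o\land Y)\to\delta$. Now \eqref{eq:s1} gives $Q(X\lor Y)$.

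For $P_{i+1}$, put $Y_0=Y\land\neg p_i$ and $Y_1=Y\land p_i$. Then $E_{i+1}(Y)$ implies $E_i(Y_0)$ and $E_i(Y_1)$. Take
new variables $Z_0,Z_1$, and assume $Z_j\sqsubseteq Y_j$ and $R(Z_j)$ for $j<2$. Clearly $Z_0\lor Z_1\sqsubseteq Y$.

We also have $R(Z_0\lor Z_1)$. Indeed, $U$ implies $[\neg p_i]$ or $[p_i]$. Together with $[Z_0\lor Z_1]$, this gives
$[Z_0]$ or $[Z_1]$, and hence $\delta$ by $R(Z_0)$ or~$R(Z_1)$.

The quantified premise now gives $Q(X\lor Z_0\lor Z_1)$. Discharge the assumptions on $Z_1$, generalize, and apply the
instance $P_i(X\lor Z_0,Y_1)$. This gives $Q(X\lor Z_0\lor Y_1)$. Do the same for $Z_0$, using $P_i(X\lor Y_1,Y_0)$. This
gives $Q(X\lor Y_1\lor Y_0)$, and hence $Q(X\lor Y)$.

Finally, \eqref{eq:s2} with $U$ for $u$ gives $H\to\forall Z\,(R(Z)\to Q(Z))$. So $P_n(\bot,\top)$ yields
$H\to Q(\top)$, which is equivalent to~$\chi_n$.

Each of the $n+1$ stages has polynomial size, and refers to the previous stage only through two substitution instances
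of its last line. The speed-up follows from Theorem~\ref{thm:three}.
\end{proof}

\section{Transitive modal logics}\label{sec:modal}

Put $\boxdot\fii=\fii\land\Box\fii$. Let $\T$ be the translation that commutes with $\land$, $\lor$, and $\bot$, and
satisfies $\T(p)=\boxdot p$ and $\T(\fii\to\psi)=\boxdot(\T(\fii)\to\T(\psi))$. Let $L'$ be one of the logics $L_k$
or~$L$, let $\alpha$ be the conjunction of its axioms, and let $d$ be its depth bound, $3k+1$ or~$3$. Put
\[L'_\circ=\lgc{S4Grz}\oplus\lgc{BD}_d\oplus\T(\alpha),\qquad L'_\bullet=\lgc{GL}\oplus\lgc{BD}_d\oplus\T(\alpha).\]

\begin{Thm}\label{thm:modal}
The logics $L'_\circ$ and $L'_\bullet$ have the polynomial model property and are $\conp$-complete. The
$\T$-translations of the tautologies from Theorem \ref{thm:si} or~\ref{thm:three} are their tautologies of size $O(n)$,
and obey the same lower bounds.
\end{Thm}
\begin{proof}
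The finite frames for $\lgc{S4Grz}$ are the finite posets, and those for $\lgc{GL}$ are their strict versions. In either
version, $\T(\fii)$ is true at a point iff that point forces $\fii$ under the intuitionistic valuation that assigns to
each $p$ the truth set of $\boxdot p$. Thus the finite rooted frames for both logics are, up to reflexivity, those
for~$L'$. Both logics are complete for these frames by Segerberg's theorem.

The selections in Lemmas \ref{lem:si-small} and~\ref{lem:three-small} work unchanged with witnesses for boxed subformulas.
This gives the polynomial model property. The translated formulas are tautologies by completeness. They have size $O(n)$
because implications in the original formulas are nested to constant depth.

Read $N_A$ or $M_h$ as modal models. They refute the translated tautologies, and their frames validate all axioms other
than $\T(\alpha)$. If an instance $\sigma(\T(\alpha))$ fails, then $\alpha$ is refuted by the intuitionistic valuation that
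assigns to each $p$ the truth set of $\boxdot\sigma(p)$. At the points $z(a)$, $a\in\Omega_{k-1}$, of $N_A$, this
valuation does not depend on~$A$. At the final points of $M_h$, it does not depend on~$h$. So \eqref{eq:detect} and
Lemma~\ref{lem:three-detect} bound the number of models in which the instance fails exactly as before, and
Lemma~\ref{lem:count} applies with $L_0=\lgc K$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Substitution Frege systems can be shown unconditionally to be inefficient, both for a standard modal logic and for
locally tabular logics in $\conp$. In each case the reason is the same. The frame condition is easy to check, but the
axioms can express it only by quantifying over sets of points, and a short proof can define too few of these sets.

The case of the basic logics remains open. Lemma~\ref{lem:count} is vacuous for $\IPC$ and $\lgc K$, and we have no
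suitable family of models for $\lgc{K4}$, $\lgc{S4}$, or $\lgc{GL}$. Our frames also have unbounded branching, so they do
not help with the unconditional lower bounds sought in~\cite{bb}.

\begin{Que}
Is there a finitely axiomatizable transitive logic of bounded branching in $\mathrm{PSPACE}$ for which one can prove
superpolynomial lower bounds on $\EF$ or $\SF$?
\end{Que}

The logics $L_k$ depend on~$k$, and only the fragments of $\KG$ of bounded modal depth were shown to be in $\conp$.

\begin{Que}
Is there a single finitely axiomatizable superintuitionistic logic in $\conp$ whose $\SF$ proofs have nonelementary
length?
\end{Que}

Finally, Theorem~\ref{thm:quant} points to the next proof system to attack.

\begin{Que}
Can one prove superpolynomial lower bounds on the quantified calculus for some modal or superintuitionistic logic
in~$\conp$?
\end{Que}

\end{document}
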